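# A Short Proof of the Throughput Scaling Law for Wireless Networks with Rayleigh Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ links that share a Rayleigh fading channel, each of which is either on at a fixed power or off. Ebrahimi, Maddah-Ali, and Khandani showed that (i) the best set of active links has throughput asymptotic to $\log n$, and (ii) a decentralized threshold rule attains this value. We give a short, self-contained proof of both statements. The upper bound rests on one identity: when $k$ links are active at signal-to-noise ratio $\rho$, the $k$th moment of $1+\mathrm{SINR}$ equals $1+k\rho$. Markov's inequality and a geometric series then give a bound that holds for every $n$ and removes the $\log\log n$ term from the original upper bound. The lower bound follows from a tangent-line inequality and Chebyshev's inequality.

## I. Introduction

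Links that share a wireless medium interfere with one another, so activating more of them need not increase the total rate. Since the work of Gupta and Kumar [1], this tradeoff has often been studied through the growth of the throughput with the size of the network. When fading matters more than distance, it is natural to model the channel gains as independent and identically distributed (i.i.d.), as Gowaikar, Hochwald, and Hassibi did in [2].

Ebrahimi, Maddah-Ali, and Khandani [3] treated the single-hop version of this model with on-off transmitters. Their main theorem [3, Theorem 5] states that, under Rayleigh fading, the maximum throughput $T^*$ scales like $\log n$ and a decentralized threshold strategy achieves this law. It combines two estimates, each holding with probability tending to one. The threshold strategy delivers at least

$$
\log n-2\log\log n+\log(2/e)+O\!\left(\frac{\log\log n}{\log n}\right) \tag{1}
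$$

[3, Corollary 2], and every strategy is limited by

$$
T^*\le \log n+(1+o(1))\log\log n \tag{2}
$$

[3, Theorem 4]. The proof of (2) first bounds the size of the optimal set from below, using (1) and the largest direct gain. It then dominates the throughput of a set by a chi-squared variable, estimates the tail by Stirling's formula, and analyzes the resulting exponent down to terms of order $\log\log\log n$.

In this paper, those steps are replaced by one exact moment computation. The resulting upper bound does not depend on the lower bound, treats sets of all sizes at once, and is stronger than (2). We also verify (1) directly, without its error term and without the two-stage approximation in the appendix of [3]. The achievability bound of [3] for general fading laws is not needed and is not revisited.

The strategy, its threshold, the two uses of Chebyshev's inequality, and the union bound over active sets are all taken from [3]. The distribution of the signal-to-interference-plus-noise ratio (SINR) is also computed there, and appears earlier in the work of Sharif and Hassibi [4]. Bounding a tail through an exponential moment is Chernoff's method [5], and moments of one plus the signal-to-noise ratio are used for this purpose in the analysis of fading channels, for example in [6]. Our contribution is to take the order of the moment equal to the number of active links, so that the interference cancels exactly. We have not found this step in earlier work.

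The closest later results address different problems. Ebrahimi and Khandani [7] require a common rate on all active links, and Shariatpanahi *et al.* [8] count the links that meet a fixed SINR target. Krishnasamy, Niesen, and Gupta [9] sum exponential tail bounds over all active sets to obtain an $O(\log n)$ bound in a phase-fading model. For the unconstrained problem considered here, the argument of [3] is the only earlier proof known to us.

Section II sets up the model. Section III proves the lower bound. Section IV proves the upper bound and deduces the scaling law, and Section V concludes.

*Notation:* Logarithms are natural, and $\mathcal N_n=\{1,\dots,n\}$. An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to one as $n\to\infty$. We write $X_n\sim f(n)$ if $X_n/f(n)\to1$ in probability.

## II. Network Model and Problem Statement

There are $n$ transmitter-receiver pairs, called links. The power gain from transmitter $j$ to receiver $i$ is $g_{ji}$. The gains are i.i.d. exponential random variables with mean one, which corresponds to Rayleigh fading. Active transmitters use a common power, and $\rho>0$ denotes the fixed ratio of this power to the noise variance.

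Receivers treat interference as noise. If $\mathcal A\subseteq\mathcal N_n$ is the set of active links, the noise-plus-interference and the SINR of link $i\in\mathcal A$ are

$$
y_i=\frac1\rho+\sum_{j\in\mathcal A\setminus\{i\}}g_{ji},
\qquad
\gamma_i=\frac{g_{ii}}{y_i}.
$$

The throughput of $\mathcal A$ and the maximum throughput are

$$
T(\mathcal A)=\sum_{i\in\mathcal A}\log(1+\gamma_i),
\qquad
T^*=\max_{\mathcal A\subseteq\mathcal N_n}T(\mathcal A).
$$

The maximizing set may depend on all $n^2$ gains.

## III. Achievability Result

The *threshold-based link activation strategy* (TBLAS) of [3] activates the set

$$
\mathcal A_\Delta=\{i: g_{ii}>\Delta\}.
$$

It is decentralized, since each link consults only its own direct gain. We take

$$
L=\log n,\qquad m=\frac{L^2}{2},\qquad \Delta=L-\log m,
$$

and assume $n\ge5$, so that $0<\Delta<L$.

Let $k=|\mathcal A_\Delta|$ and suppose $k\ge1$. For $z>0$, the inequality $(z-k)^2\ge0$ gives $1/z\ge(2k-z)/k^2$. Hence every active link satisfies

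$$
\log(1+\gamma_i)\;\ge\;\log\Big(1+\frac{\Delta}{y_i}\Big)
=\int_0^\Delta\frac{ds}{y_i+s}
\;\ge\;\frac{\Delta}{k^2}\Big(2k-y_i-\frac\Delta2\Big).
$$

Summing over the $k$ active links yields

$$
T(\mathcal A_\Delta)\ge\Delta-\frac{\Delta}{k}\Big(\frac\Delta2+W\Big),
\qquad\text{where}\quad
W=\frac1k\sum_{i\in\mathcal A_\Delta}y_i-k. \tag{3}
$$

It remains to check that the subtracted term is a.a.s. at most one.

**Theorem 1.** *TBLAS activates $k\sim\frac12\log^2n$ links, and a.a.s.*

$$
T(\mathcal A_\Delta)\ge\Delta-1=\log n-2\log\log n+\log(2/e).
$$

*Proof.* Put $t=\frac14\log m$. Then $t\to\infty$, $t=o(L)$, and $\Delta=L-4t$.

The count $k$ is binomial with mean $ne^{-\Delta}=m$ and variance at most $m<L^2$. By Chebyshev's inequality, $|k-m|\le tL$ a.a.s. In particular, $k\sim m$ and a.a.s. $k\ge1$.

The set $\mathcal A_\Delta$ is determined by the direct gains, while $\sum_i y_i$ is $k/\rho$ plus a sum of $k(k-1)$ cross gains. Conditionally on any nonempty value of $\mathcal A_\Delta$, the variable $W$ therefore has mean $1/\rho-1$ and variance $(k-1)/k<1$. By Chebyshev's inequality again, $W\le t$ a.a.s.

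When both estimates hold,

$$
\Delta\Big(\frac\Delta2+W\Big)\le\Delta\Big(\frac L2-t\Big)\le L\Big(\frac L2-t\Big)=m-tL\le k,
$$

and (3) gives $T(\mathcal A_\Delta)\ge\Delta-1$. ∎

## IV. Optimality Result

The upper bound comes from the following identity.

**Lemma 2.** *For every fixed set $\mathcal A$ of $k\ge1$ links,*

$$
\mathrm E\,e^{kT(\mathcal A)}=(1+k\rho)^k .
$$

*Proof.* Let $i\in\mathcal A$ and $x\ge0$. The gain $g_{ii}$ is exponential and independent of $y_i$, and each of the $k-1$ cross gains in $y_i$ satisfies $\mathrm E\,e^{-xg_{ji}}=1/(1+x)$. Thus

$$
\Pr(\gamma_i>x)=\mathrm E\,e^{-xy_i}=\frac{e^{-x/\rho}}{(1+x)^{k-1}}. \tag{4}
$$

The denominator cancels in the tail formula for the $k$th moment:

$$
\mathrm E(1+\gamma_i)^k
=1+\int_0^\infty k(1+x)^{k-1}\Pr(\gamma_i>x)\,dx
=1+k\int_0^\infty e^{-x/\rho}dx
=1+k\rho .
$$

The variables $\gamma_i$, $i\in\mathcal A$, are independent, because $\gamma_i$ involves only gains into receiver $i$. Since $e^{kT(\mathcal A)}=\prod_{i\in\mathcal A}(1+\gamma_i)^k$, the lemma follows. ∎

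**Theorem 3.** *For all $n\ge1$, $\rho>0$, and $t>0$,*

$$
\Pr\big(T^*>\log n+\log(1+\rho)+1+t\big)\le\frac1{e^t-1}.
$$

*Proof.* Let $x=\log n+\log(1+\rho)+1+t$. Apply Markov's inequality to $e^{|\mathcal A|T(\mathcal A)}$ for each nonempty set $\mathcal A$, and add the results. Using Lemma 2, $\binom nk\le(en/k)^k$, and $1+k\rho\le k(1+\rho)$, we obtain

$$
\Pr(T^*>x)\le\sum_{k=1}^n\binom nk(1+k\rho)^ke^{-kx}
\le\sum_{k=1}^\infty\big(en(1+\rho)e^{-x}\big)^k
=\sum_{k=1}^\infty e^{-kt}
=\frac1{e^t-1}. \qquad\blacksquare
$$

Together, the two bounds give the main theorem of [3].

**Theorem 4.** *Fix $\rho>0$, and let $\xi=\xi(n)$ tend to infinity arbitrarily slowly. Then a.a.s.*

$$
\log n-2\log\log n+\log(2/e)\;\le\;T(\mathcal A_\Delta)\;\le\;T^*\;\le\;\log n+\xi .
$$

*In particular, $T^*\sim\log n$, and the decentralized TBLAS attains this scaling law. Its number of active links is asymptotic to $\frac12\log^2 n$, and its average rate per active link is asymptotic to $2/\log n$.*

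*Proof.* Combine Theorem 1 with Theorem 3 for $t=\xi-1-\log(1+\rho)$. ∎

The first inequality implies (1), and the last one implies (2) on taking $\xi=\log\log n$. The proof of the scaling law is now complete. Two further bounds follow from the same computation.

*Remark 1 (a constant in place of $\xi$).* By (4),

$$
\mathrm E(1+\gamma_i)^{k+1}=1+(k+1)(\rho+\rho^2)\le2k(1+\rho)^2 .
$$

Applying Markov's inequality to $e^{(k+1)T(\mathcal A)}$ in the proof of Theorem 3 therefore gives

$$
\Pr(T^*>x)\le e^{-x}\sum_{k\ge1}\big(2en(1+\rho)^2e^{-x}\big)^k .
$$

For $x=\log\big(4en(1+\rho)^2\big)$, the series equals one. Hence $T^*\le\log n+\log\big(4e(1+\rho)^2\big)$ with probability at least $1-1/n$.

*Remark 2 (free pairing).* Suppose transmitters may be matched to receivers in any one-to-one manner. Lemma 2 applies to each fixed matching of size $k$, and there are at most $\binom nk n^k$ such matchings. Theorem 3 then holds with $2\log n$ in place of $\log n$. This parallels the $2\log n$ bound of [2], which assumes a rate constraint on the active links.

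## V. Conclusion

The $\log n$ law for on-off networks with Rayleigh fading follows from two short, independent arguments. A tangent-line inequality reduces achievability to two variance estimates, and the identity $\mathrm E(1+\gamma_i)^k=1+k\rho$ reduces optimality to a geometric series. The gap between the two bounds is now $2\log\log n+O(1)$. The exact second-order term of $T^*$ is not determined here.
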